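\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the Blow-up Lemma for arrangeable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ottcher, Kohayakawa, Taraz, and W\"urfl proved that the Blow-up Lemma holds
for arrangeable $n$-vertex graphs of maximum degree at most $\sqrt n/\log n$. We
give a short proof of the full version of their theorem. It rests on one mixing
lemma for candidate sets, which follows from the Cauchy--Schwarz inequality. The
only other tools are Hall's theorem and the inequalities of Markov and Azuma.
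The proof also removes the logarithm from the degree bound, which thereby
becomes optimal up to a constant factor.
\end{abstract}

\section{Introduction}

The Blow-up Lemma of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS97} is the
standard way of passing from a regular partition to a spanning subgraph of
bounded degree. Further proofs were found by the same authors~\cite{KSS98} and
by R\"odl and Ruci\'nski~\cite{RR}. B\"ottcher, Kohayakawa, Taraz, and
W\"urfl~\cite{BKTW} extended the lemma to arrangeable graphs, a class that
includes all planar graphs, and allowed the degrees to grow almost as fast
as~$\sqrt n$.

We know of no other proof of this extension. The later sparse Blow-up
Lemmas~\cite{ABHKP} and the spread Blow-up Lemma~\cite{NP} assume bounded degree,
while Lee's version for degenerate graphs~\cite{Lee} is almost spanning and
assumes small bandwidth. The aim of this note is to prove the theorem
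of~\cite{BKTW} from first principles in a few pages.

\paragraph{Blow-up Lemmas.}
Following Chen and Schelp~\cite{CS}, we call an ordering $x_1,\dots,x_n$ of the
vertices of a graph \emph{$a$-arrangeable} if, for each $t$, at most $a$ of the
vertices $x_1,\dots,x_t$ have a neighbour in
$N(x_t)\cap\{x_{t+1},\dots,x_n\}$. A graph with such an ordering is
\emph{$a$-arrangeable}.

For disjoint vertex sets $P,Q$ put $d(P,Q)=e(P,Q)/(|P||Q|)$. The pair $(P,Q)$ is
\emph{$\eps$-regular} if $|d(P',Q')-d(P,Q)|\le\eps$ whenever $P'\subseteq P$ and
$Q'\subseteq Q$ satisfy $|P'|\ge\eps|P|$ and $|Q'|\ge\eps|Q|$. It is
\emph{$(\eps,\delta)$-super-regular} if, in addition, each of its vertices is
adjacent to at least a $\delta$-fraction of the opposite side. The main result
of~\cite{BKTW} reads as follows.

\begin{thm}[Arrangeable Blow-up Lemma {\cite[Theorem~4]{BKTW}}]\label{thm:main}
Given $C,a,\Delta_R,\kappa\in\mathbb N$ and $\delta,c>0$, there are
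$\eps,\alpha>0$ such that the following holds for every $r$ and every
$n\ge n_0(r)$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $R$ is a graph on $[r]$ with $\Delta(R)<\Delta_R$;
\item $H$ is an $a$-arrangeable graph on $n$ vertices with
  $\Delta(H)\le\sqrt n/\log n$, whose vertex set is partitioned into sets
  $X_1,\dots,X_r$ of sizes $n_1,\dots,n_r$, where $n_j\le\kappa n_i$ for all
  $i,j$, and each edge of $H$ joins some $X_i$ and $X_j$ with $ij\in E(R)$;
\item $G$ is a graph whose vertex set is partitioned into sets $V_1,\dots,V_r$
  with $|V_i|=n_i$, and $(V_i,V_j)$ is $(\eps,\delta)$-super-regular for each
  $ij\in E(R)$;
\item the sets $S_i\subseteq X_i$ satisfy $|S_i|\le\alpha n_i$, and
  $|N_H(S_i)\cap X_j|\le\alpha n_j$ for each $ij\in E(R)$;
\item each $x\in S_i$ has an \emph{image restriction}
  $I(x)\in\{I_{i,1},\dots,I_{i,C}\}$, where the $I_{i,k}$ are subsets of $V_i$
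  of size at least $cn_i$.
\end{enumerate}
Then $H$ has an embedding $\phi$ into $G$ with $\phi(X_i)=V_i$ for all $i$ and
$\phi(x)\in I(x)$ for all $x\in S_1\cup\dots\cup S_r$.
\end{thm}

Our argument gives a little more at no extra cost.

\begin{thm}\label{thm:sharp}
There is $\xi=\xi(C,a,\Delta_R,\kappa,\delta,c)>0$ such that
Theorem~\ref{thm:main} holds with the degree bound in~\textup{(b)} replaced by
$\Delta(H)\le\xi\sqrt{n/r}$.
\end{thm}

This implies Theorem~\ref{thm:main}, since $\sqrt n/\log n\le\xi\sqrt{n/r}$ once
$\log n\ge\sqrt r/\xi$.

\paragraph{Methods.}
The overall plan is that of~\cite{KSS97}. One sets aside a stable set $B$ of
buffer vertices, embeds $H-B$ greedily, and places $B$ by Hall's theorem. From
\cite{CS} we take the observation that the successors of a vertex have only
boundedly many distinct candidate sets. From~\cite{BKTW} we take a reserve of
host vertices for emergencies, and the notion of a likely vertex. We keep the
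candidate sets quasirandom by an averaging argument in each step, and we embed
the neighbours of $B$ early. For bounded degrees both devices are used
in~\cite{KSS98}; see also the account in~\cite{NP}.

The simplification comes from the way in which the candidate sets are tracked.
Each edge of $H$ is given an \emph{error function}, and the algorithm keeps these
functions almost orthogonal on average. It follows, deterministically and for
\emph{all} large sets $W\subseteq V_i$ at once, that few candidate sets miss
their share of $W$ (Lemma~\ref{lem:mix}). The calculation is the familiar one
behind codegree criteria for quasirandomness~\cite{CGW} and the large
sieve~\cite{Bom}. What matters here is that ``few'' is measured with each vertex
of $H$ weighted by its degree. The lemma then does three jobs.
\begin{itemize}[itemsep=1pt]
\item With $W$ the unused part of a cluster, it shows that the algorithm never
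  gets stuck.
\item With $W$ a large part of $N_G(v)$, it shows that the neighbours of most
  buffer vertices have a good chance of landing next to $v$.
\item With $W$ an obstruction to Hall's condition, it gives a contradiction.
\end{itemize}
The second application replaces the analysis of second order predecessors
in~\cite{BKTW}, and it is there that the logarithm is saved. We also do not need
weighted regular pairs, the Hajnal--Szemer\'edi theorem, a random reserve, or
any adjustment of the densities in~$G$.

\paragraph{Structure.}
Section~\ref{sec:prelim} collects three elementary facts. We embed $H-B$ in
Section~\ref{sec:almost} and finish the proof of Theorem~\ref{thm:sharp} in
Section~\ref{sec:span}. Section~\ref{sec:opt} comments on the degree bound.

\section{Notation and preliminaries}\label{sec:prelim}

We write $N$ and $\deg$ for neighbourhoods and degrees in $H$, and $N_G$, $N_R$
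for neighbourhoods in $G$ and $R$. The indicator function of a set $W$ is
$\one_W$. For real functions $f,g$ on a finite set $Q$ we use the normalised
inner product $\ip fg=|Q|^{-1}\sum_{v\in Q}f(v)g(v)$ and its norm $\|\cdot\|$.

\subsection{Arrangeability}

In an $a$-arrangeable ordering each vertex has at most $a$ earlier neighbours,
as one sees by applying the definition to the last of them. We shall work with
another ordering~$\prec$. The sets of neighbours of $x$ before and after $x$
in $\prec$ are denoted by $N^-(x)$ and $N^+(x)$. The next lemma lets us move
vertices of low degree freely.

\begin{lem}\label{lem:order}
Fix an $a$-arrangeable ordering of $H$. Let $D\ge a$, and let $F\subseteq V(H)$
contain all vertices of degree greater than $D$. Let $\prec$ be any ordering of
$V(H)$ that begins with $F$, listed as in the fixed ordering. Then for every
vertex $x$ we have $|N^-(x)|\le D$, and there are at most $D+2^a$ distinct sets
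of the form $\{z\in N(y):z\prec x\}$ with $y\in N^+(x)$.
\end{lem}

\begin{proof}
Both claims are trivial if $\deg(x)\le D$. Otherwise $x\in F$, so each $z\prec x$
also precedes $x$ in the fixed ordering. Hence $|N^-(x)|\le a$. At most $a$
neighbours $y$ of $x$ precede $x$ in the fixed ordering. For all other neighbours
$y$, the sets $\{z\in N(y):z\prec x\}$ lie in one common set of size at most $a$,
by arrangeability. This leaves at most $a+2^a$ possibilities.
\end{proof}

\subsection{Regularity}

We use regularity only through the following standard cut norm estimate
(compare~\cite{FK}).

\begin{lem}\label{lem:reg}
If $(P,Q)$ is an $\eps$-regular pair of density $d$ in $G$ and
$f\colon Q\to[-1,1]$, then
\[
 \frac1{|P|}\sum_{u\in P}\big|\ip{\one_{N_G(u)}-d}{f}\big|\le4\eps .
\]
\end{lem}

\begin{proof}
All $P'\subseteq P$ and $Q'\subseteq Q$ satisfy
$\big|e(P',Q')-d|P'||Q'|\big|\le\eps|P||Q|$. This follows from regularity if both
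sets are large, and is trivial otherwise. Splitting $P$ according to the sign of
the inner product, we obtain the bound $2\eps$ for $f=\one_{Q'}$, and hence the
bound $4\eps$ for $f=\one_{Q'}-\one_{Q\setminus Q'}$. The left-hand side is
convex in $f$, so it is maximised by a function of the latter form.
\end{proof}

\subsection{Concentration}

We need Azuma's inequality in its usual one-sided form.

\begin{lem}[Azuma~\cite{Azuma}]\label{lem:azuma}
Let $M_0,\dots,M_m$ be a submartingale with $|M_t-M_{t-1}|\le b_t$ for constants
$b_t$. If $\lambda,b>0$ and $\sum_t b_t^2\le b$, then
$\PP[M_m\le M_0-\lambda]\le\exp(-\lambda^2/(2b))$.
\end{lem}

\section{An almost spanning embedding}\label{sec:almost}

From now on we are in the setting of Theorem~\ref{thm:sharp}. We may assume that
$a,\Delta_R,\kappa\ge1$ and $\delta,c\le1$. Put $S=\bigcup_iS_i$, put $I(x)=V_i$
for $x\in X_i\setminus S$, and let $d_{ij}=d(V_i,V_j)\ge\delta$ for $ij\in E(R)$.

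\subsection{Constants}

Let $K=\kappa\Delta_R$ and define, in this order,
\begin{gather*}
 D=\Big\lceil\frac{8aK}{\delta}\Big\rceil,\qquad
 \beta=\frac{\delta}{8DK},\qquad
 \sigma=\frac{c\beta}{8(C+1)},\qquad
 \alpha=\gamma=\frac{\delta^D\sigma}{5},\qquad
 \rho=\frac{\beta\gamma^D}{6K},\\
 \theta=\frac{\delta^{2D}\rho^4}{8D^4},\qquad
 \eps=\frac{\gamma\theta}{4\Delta_R(C+2)(D+2^a)},\qquad
 \xi=\sqrt{\frac{\theta}{2\kappa}}.
\end{gather*}
None of these depends on $r$, and $D\theta<\rho<\gamma<\sigma\le\beta/8$. Since
$n_i\ge n/(\kappa r)$, we can choose $n_0$ so that $\sigma n_i\ge1$ and
$\exp(-\rho^2\sqrt{n_i}/2)<1/n$ for all $i$. For $\Delta=\Delta(H)$ we have
\begin{equation}\label{eq:Delta}
 \Delta(\Delta+1)\le2\xi^2n/r\le\theta n_i\qquad\text{for all }i\in[r].
\end{equation}

\subsection{Preparing $H$ and $G$}

\paragraph{Weights.}
Give each $y\in V(H)$ the \emph{weight} $w(y)=1+\deg(y)$. The weight of a set is
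the sum of the weights of its elements. The set $X_i$ and the sets $X_j$ with
$j\in N_R(i)$ contain at most $Kn_i$ vertices in total, and so they span at most
$aKn_i$ edges. As $X_i$ is stable, we get
\begin{equation}\label{eq:weight}
 \sum_{y\in X_i}\deg(y)\le aKn_i\qquad\text{and}\qquad w(X_i)\le Dn_i .
\end{equation}
In particular, the set $Z$ of vertices of degree greater than $D$ satisfies
$|Z\cap X_i|\le\delta n_i/8$.

\paragraph{The buffer.}
For $i=1,\dots,r$ in turn, choose a set $B_i$ of $\lfloor\beta n_i\rfloor$
vertices of $X_i$ that avoids $Z\cup S\cup N(S)$ and the neighbours of
$B_1,\dots,B_{i-1}$. At all times the chosen vertices have at most
$D\beta Kn_i=\delta n_i/8$ neighbours in $X_i$. So at most
$(\delta/4+\Delta_R\alpha)n_i\le n_i/2$ vertices of $X_i$ are excluded, and the
choice is possible. The \emph{buffer} $B=\bigcup_iB_i$ is stable, and $S$ is
disjoint from $B\cup N(B)$. The set $F=Z\cup N(B)$ is disjoint from $B$, and
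\begin{equation}\label{eq:F}
 |F\cap X_i|\le\delta n_i/4,\qquad |B_i|\ge3\beta n_i/4 .
\end{equation}
Let $\prec$ be an ordering as in Lemma~\ref{lem:order} that begins with $F$ and
ends with $B$.

\paragraph{The reserve.}
Take any $\lceil\sigma n_i\rceil$ vertices from each of
$V_i,I_{i,1},\dots,I_{i,C}$, and let $U_i$ be the union of these $C+1$ sets. Then
\begin{equation}\label{eq:U}
 |U_i|\le\beta n_i/4\qquad\text{and}\qquad
 |I(y)\cap U_i|\ge\sigma n_i\quad\text{for all }y\in X_i .
\end{equation}

\subsection{The randomised greedy algorithm}

We embed the vertices of $H-B$ one at a time in the order $\prec$. A vertex of
$G$ is \emph{free} as long as it is not an image. Call $y\in V(H)$ \emph{ready}
once all of $N^-(y)$ is embedded, whether or not $y$ itself is embedded. The
\emph{candidate set} of a ready vertex $y$, and its precursor at the turn of
$x\in N^-(y)$, are
\[
 \Gamma(y)=I(y)\cap\bigcap_{z\in N^-(y)}N_G(\phi(z)),\qquad
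 \Gamma_x(y)=I(y)\cap\bigcap_{z\in N(y),\ z\prec x}N_G(\phi(z)).
\]
Vertices are not removed from these sets when they cease to be free.

We always write an edge of $H$ as $xy$ with $x\prec y$, and we set $w(xy)=w(y)$.
Let
\[
 E_j(x)=\{xy:y\in N^+(x)\cap X_j\},\qquad E_j^-(x)=\bigcup_{z\prec x}E_j(z).
\]
Suppose that it is the turn of $x\in X_i$. For $u\in V_i$ and $xy\in E_j(x)$
define
\[
 h^u_{xy}=\one_{\Gamma_x(y)}\cdot(\one_{N_G(u)}-d_{ij})\colon V_j\to[-1,1].
\]
Once $x$ is embedded, $h_{xy}=h_{xy}^{\phi(x)}$ is the \emph{error function} of
$xy$. It never changes afterwards. For every $W\subseteq V_j$ we have
\[
 |\Gamma_x(y)\cap N_G(\phi(x))\cap W|
 =d_{ij}\,|\Gamma_x(y)\cap W|+n_j\ip{h_{xy}}{\one_W}.
\]
Applying this in turn to the at most $D$ vertices $x\in N^-(y)$, we see that
every ready $y\in X_j$ satisfies
\begin{equation}\label{eq:telescope}
 |\Gamma(y)\cap W|\ge\delta^D|I(y)\cap W|
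   -n_j\sum_{x\in N^-(y)}|\ip{h_{xy}}{\one_W}| .
\end{equation}

We want the new error functions to be almost orthogonal to the reserve and, on
average, to the old ones. So we call $u\in V_i$ \emph{typical for $x$} if for
every $j\in N_R(i)$
\begin{gather}
 |\ip{h_e^u}{\one_{U_j}}|\le\theta\qquad\text{for all }e\in E_j(x),
   \tag{T1}\label{T1}\\
 \sum_{e\in E_j(x)}\ \sum_{e'\in E_j^-(x)}w(e)w(e')\,|\ip{h^u_e}{h_{e'}}|
   \le\theta\,w(E_j(x))\,w(E_j^-(x)).\tag{T2}\label{T2}
\end{gather}

\medskip\noindent\textbf{Algorithm.}
At the turn of $x\in X_i\setminus B$, let $A(x)$ be the set of free vertices of
$\Gamma(x)$ that are typical for $x$. If $A(x)\setminus U_i$ is non-empty, choose
$\phi(x)$ from it uniformly at random. Otherwise let $\phi(x)$ be any vertex of
$A(x)$, and halt with failure if there is none.

\begin{lem}\label{lem:typical}
At the turn of $x\in X_i$, at most $\gamma n_i$ vertices of $V_i$ are not typical
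for $x$.
\end{lem}

\begin{proof}
Fix $j\in N_R(i)$. For $xy\in E_j(x)$ and $f\colon V_j\to[-1,1]$ we have
$\ip{h^u_{xy}}f=\ip{\one_{N_G(u)}-d_{ij}}{\one_{\Gamma_x(y)}f}$. By
Lemma~\ref{lem:reg}, the average of $|\ip{h^u_{xy}}f|$ over $u\in V_i$ is at most
$4\eps$. By Markov's inequality, each single inequality in \eqref{T1} or
\eqref{T2} therefore fails for at most $4\eps n_i/\theta$ vertices $u$.

The inequality in \eqref{T1} for $e=xy$ depends on $y$ only through
$\Gamma_x(y)$. By Lemma~\ref{lem:order} and~(e), this set takes at most
$(C+1)(D+2^a)$ values. Counting also \eqref{T2} and the choice of $j$, we have at
most $\Delta_R(C+2)(D+2^a)$ inequalities in all. The claim follows from the
definition of $\eps$.
\end{proof}

\subsection{The mixing lemma}

A vertex $y\in X_i\setminus S$ is \emph{poor in} a set $W\subseteq V_i$ if it is
ready and $|\Gamma(y)\cap W|<\frac12\delta^D|W|$. The following lemma is the
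heart of the proof. It holds in every run of the algorithm, so $W$ may depend on
the run.

\begin{lem}[Mixing lemma]\label{lem:mix}
At any moment of the algorithm, and for every $W\subseteq V_i$ with
$|W|\ge\rho n_i$, the vertices that are poor in $W$ have total weight at most
$\rho n_i$.
\end{lem}

\begin{proof}
Let $E$ be the union of the disjoint sets $E_i(x)$ over all embedded vertices
$x$. We have $w(E)\le Dw(X_i)\le D^2n_i$ by~\eqref{eq:weight}, and
$w(E_i(x))\le\Delta(\Delta+1)\le\theta n_i$ by~\eqref{eq:Delta}. Choose signs
$s_e\in\{-1,1\}$ with $s_e\ip{h_e}{\one_W}\ge0$, and put
$g=\sum_{e\in E}s_ew(e)h_e$.

Expand $\|g\|^2$. For two edges in the same set $E_i(x)$ use the trivial bound
$|\ip{h_e}{h_{e'}}|\le1$, and for all other pairs use~\eqref{T2}. With $x$
ranging over the embedded vertices, this gives
\begin{align*}
 \|g\|^2&\le\sum_xw(E_i(x))^2+2\theta\sum_xw(E_i(x))\,w(E_i^-(x))\\
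 &\le\theta n_i\,w(E)+\theta\,w(E)^2\le2\theta D^4n_i^2
 =\big(\tfrac12\delta^D\rho^2n_i\big)^2 .
\end{align*}
By the Cauchy--Schwarz inequality,
\[
 \sum_{e\in E}w(e)\,|\ip{h_e}{\one_W}|=\ip g{\one_W}\le\|g\|
 \le\tfrac12\delta^D\rho^2n_i .
\]
If $y$ is poor in $W$, then $I(y)=V_i$, and \eqref{eq:telescope} shows that the
edges $xy$ with $x\in N^-(y)$ contribute at least $\frac12\delta^D\rho\,w(y)$ to
the left-hand side. The lemma follows.
\end{proof}

Our first application shows that the reserve is never exhausted.

\begin{lem}\label{lem:free}
At any moment of the algorithm, $\Gamma(y)$ contains at least $2\gamma n_i$ free
vertices for every ready $y\in X_i$. In particular, the algorithm never fails.
\end{lem}

\begin{proof}
Let $W$ be the set of currently free vertices in $V_i\setminus U_i$. By
\eqref{eq:F} and \eqref{eq:U} we have $|W|\ge|B_i|-|U_i|\ge\beta n_i/2$. Suppose
that $x\in X_i\setminus S$ has been embedded into $U_i$. Then no vertex of
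$\Gamma(x)\cap W$ was typical for $x$, so
$|\Gamma(x)\cap W|\le\gamma n_i<\frac12\delta^D|W|$ by Lemma~\ref{lem:typical}.
Thus $x$ is poor in $W$. By Lemma~\ref{lem:mix}, at most
$|S_i|+\rho n_i\le2\gamma n_i$ vertices of $U_i$ have been used.

On the other hand, \eqref{eq:U}, \eqref{eq:telescope} and \eqref{T1} give
$|\Gamma(y)\cap U_i|\ge(\delta^D\sigma-D\theta)n_i\ge4\gamma n_i$. This proves the
first claim. Together with Lemma~\ref{lem:typical}, it shows that $A(x)$ is never
empty.
\end{proof}

\section{The spanning case}\label{sec:span}

When the algorithm ends, $\phi$ is an embedding of $H-B$ that respects the
partitions and the image restrictions. All buffer vertices are then ready, and
each has many free candidates by Lemma~\ref{lem:free}. We next prove the
corresponding bound for the vertices of $G$. This is the only step that needs the
random choices.

\subsection{Every vertex is a candidate many times}

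\begin{lem}\label{lem:cover}
With positive probability, for every $i\in[r]$ and $v\in V_i$ there are at least
$\rho n_i$ vertices $x\in B_i$ with $v\in\Gamma(x)$.
\end{lem}

\begin{proof}
Fix $v\in V_i$. It suffices to show that the claim fails for $v$ with probability
less than $1/n$. Call $y\in N(B_i)\cap X_j$ \emph{likely} if
$A(y)\setminus U_j$ contains at least $\gamma n_j$ neighbours of $v$, and
\emph{unlikely} otherwise. This is decided before $\phi(y)$ is chosen. Given the
past, a likely vertex is embedded into $N_G(v)$ with probability at least
$\gamma$.

\smallskip
\emph{Unlikely vertices affect little of $B_i$.}
For $j\in N_R(i)$ let $W_j=(N_G(v)\cap V_j)\setminus(U_j\cup\phi(F))$. By
super-regularity, \eqref{eq:F} and \eqref{eq:U}, we have $|W_j|\ge\delta n_j/2$.
Let $y\in N(B_i)\cap X_j$ be unlikely. Since $y\in F$ and $F$ is embedded first,
all of $W_j$ is free at the turn of $y$. Hence Lemma~\ref{lem:typical} gives
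\[
 |\Gamma(y)\cap W_j|<2\gamma n_j\le\tfrac12\delta^D|W_j| .
\]
As $y\notin S$, it is poor in $W_j$. By Lemma~\ref{lem:mix}, the degrees of the
unlikely vertices sum to at most $\sum_{j\in N_R(i)}\rho n_j\le K\rho n_i$. So in
every run at most $K\rho n_i$ vertices of $B_i$ have an unlikely neighbour.

\smallskip
\emph{A submartingale.}
List $N(B_i)$ as $y_1\prec\dots\prec y_m$. Let $\chi_t=1$ if $y_t$ is unlikely or
$\phi(y_t)\in N_G(v)$, and let $\chi_t=0$ otherwise. Then
$\EE[\chi_t\mid\chi_1,\dots,\chi_{t-1}]\ge\gamma$. For $0\le t\le m$ put
\[
 M_t=\sum_{x\in B_i}\Bigg(\prod_{s\le t:\ y_s\in N(x)}\chi_s\Bigg)
       \Bigg(\prod_{s>t:\ y_s\in N(x)}\gamma\Bigg).
\]
The difference $M_t-M_{t-1}$ equals $\chi_t-\gamma$ times a factor that depends
only on $\chi_1,\dots,\chi_{t-1}$ and lies between $0$ and
$b_t=|N(y_t)\cap B_i|$. Thus $(M_t)$ is a submartingale with
$|M_t-M_{t-1}|\le b_t$. Buffer vertices have degree at most $D$, so
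\[
 M_0\ge\gamma^D|B_i|\ge3K\rho n_i\qquad\text{and}\qquad
 \sum_tb_t^2\le\Delta D|B_i|\le n_i^{3/2}.
\]
By Lemma~\ref{lem:azuma}, we have $M_m\ge2K\rho n_i$ except with probability at
most $\exp(-\rho^2\sqrt{n_i}/2)<1/n$.

Finally, $M_m$ counts the vertices $x\in B_i$ all of whose neighbours are
unlikely or embedded into $N_G(v)$. If $M_m\ge2K\rho n_i$, then at least
$K\rho n_i$ of these $x$ have no unlikely neighbour. Each such $x$ satisfies
$\phi(N(x))\subseteq N_G(v)$ and $I(x)=V_i$, and therefore $v\in\Gamma(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a run of the algorithm as in Lemma~\ref{lem:cover}. Let $V_i'$ be the set of
vertices of $V_i$ that are free at the end, so that $|V_i'|=|B_i|$. Let $J$ be
the bipartite graph in which $x\in B_i$ is joined to $v\in V_i'$ if
$v\in\Gamma(x)$. We claim that $J$ has a perfect matching.

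If not, Hall's theorem gives $Y\subseteq B_i$ with $|N_J(Y)|<|Y|$. By
Lemma~\ref{lem:free} we have $|Y|>|N_J(Y)|\ge2\gamma n_i>\rho n_i$. The set
$W=V_i'\setminus N_J(Y)$ satisfies $|W|>|B_i\setminus Y|$, and in particular it
contains some vertex $v$. By Lemma~\ref{lem:cover}, $v$ has at least $\rho n_i$
neighbours in $J$, and they all lie in $B_i\setminus Y$. Hence $|W|>\rho n_i$.
But $\Gamma(x)\cap W=\emptyset$ for all $x\in Y$, so more than $\rho n_i$
vertices are poor in $W$. This contradicts Lemma~\ref{lem:mix}.

Extend $\phi$ along such a perfect matching for each $i$. Since $B$ is stable and
comes last in $\prec$, the result is an embedding of $H$ into $G$. It maps each
$X_i$ onto $V_i$ and each $x$ into $\Gamma(x)\subseteq I(x)$.
\end{proof}

\section{Optimality}\label{sec:opt}

The full strength of the degree bound was used only once, in
Lemma~\ref{lem:mix}, to bound the weight of the edges that leave a single vertex.
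It cannot be relaxed by more than a constant factor. Indeed,
\cite[Proposition~35]{BKTW} provides, for every $\eps>0$ and arbitrarily large
$m$, an $(\eps,1/2)$-super-regular pair with sides of size $m$ that does not
contain a certain spanning tree of $K_{m,m}$ of maximum degree at most
$\sqrt m+1$. Forests are $1$-arrangeable. For even $r$, take $r/2$ disjoint
copies of the pair and of the tree, and let $R$ be a perfect matching. This shows
that Theorem~\ref{thm:sharp} would be false with the bound
$\Delta(H)\le\sqrt{n/r}+1$.

\end{document}
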